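# Tagging Charm Dimuons in Neutrino Telescopes with a Bounded Fake Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

In neutrino telescopes, dimuons from charm production are hidden by misreconstructed single muons. For an ORCA-like array and tracks 10 m apart, Sun *et al.* obtained a 69% acceptance at a 0.78% fake rate, and a sensitivity of about $1\sigma$ in twenty years. We propose a test that uses only two properties of a single muon: no light precedes its Cherenkov front, and it emits at least the light of a minimum-ionizing track.

From these assumptions we prove a fake rate below $10^{-6}$ for muons located to within 8 m by a preliminary fit. The bound holds on a discrete array, for any muon energy, stochastic losses and light scattering. In a homogeneous approximation to ORCA with 1.8 ns timing, we prove that the test loses at most 3% of parallel pairs 10 m apart. The figure of merit $\epsilon_{\mu\mu}/\sqrt{\epsilon_\mu}$ rises from 7.85 to at least 970. With the yields and extrapolation of Sun *et al.*, we estimate a median $5\sigma$ rejection of the single-muon hypothesis in about two years, or about four if half of the signal is usable. All results are analytic and have not been checked by simulation.

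## I. Introduction

Neutrino telescopes record interactions far above the energies of fixed-target beams. One process of interest is charged-current charm production followed by a semileptonic decay,

$$\nu_\mu N\to\mu^- cX\to\mu^-\mu^+\nu_\mu X' ,\tag{1}$$

which probes the strange-quark distribution. The two muons are nearly parallel and usually less than a few tens of meters apart.

Zhou and Beacom [1] predicted about 130 dimuons in ten years of IceCube data, assuming that tracks 34 m apart can be distinguished. Their 19 candidates turned out to be reconstruction artifacts. Dedicated IceCube searches have followed [2,3], and to our knowledge none has established the signal.

The closest earlier work is that of Sun, Zhang, Hu, Xu and Gao [4] (labelled S22), who simulated the reconstruction and its single-muon background. They found fake rates near the percent level. Since single muons outnumber dimuons by about three orders of magnitude, this limits the sensitivity to about $1\sigma$ even in a dense array.

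A much smaller fake rate is hard to establish with a likelihood fit, because it depends on rare showers and on the tails of light scattering. In this paper we construct a test that needs a model of neither. The idea is as follows. To explain the early light of two separated muons, a single track must pass *earlier* than both. Its own unavoidable light would then reach nearby modules before the light of either muon could. The absence of that light excludes it.

Several ingredients are known. Two-track likelihoods were studied in Ref. [5]. Early hits are used to find laterally separated muons in IceCube [6], and silent modules enter standard reconstructions [7]. Rejecting a composite hypothesis member by member is the intersection–union principle [8], and we use Cover's counting theorem [9]. What we add is the test itself, the geometric bound behind it, and finite-sample bounds on both error probabilities.

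Section II defines the test and proves the two bounds. Section III compares them with S22. Section IV discusses detector effects and sensitivities, and Sec. V concludes.

## II. Analytic Framework

### A. Light Model

Direct light from a muon moving along $z$ reaches a point at distance $\rho$ at $ct=ct_0+z+\kappa\rho$. In seawater $\kappa=(n_g-\cos\theta_c)/\sin\theta_c\simeq0.95$. We use the reduced time $\tau=(ct-z)/\kappa$ and give all lengths and times in meters, so that 1 m corresponds to 3.17 ns.

A hypothesis $\Gamma$ consists of a trajectory and a time of passage. It fixes the arrival time $\tau_\Gamma$ of direct light at each module, which we call its front. For a track at transverse position $\mathbf p$ and a module at $\mathbf x$,

$$\tau_\Gamma(\mathbf x)=|\mathbf x-\mathbf p|-s ,\tag{2}$$

where a larger $s$ means an earlier muon. The residual of a hit is $r=\tau-\tau_\Gamma$.

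For a muon with a given trajectory we assume the following.

**(a) Causality.** Each hit caused by the muon or its secondaries has $r=\Delta+\zeta$ with $\Delta\ge0$. The timing errors $\zeta$ are centered Gaussians of width $\sigma=0.57$ m (1.8 ns). They are independent of each other and of the number, locations and delays of the photons.

**(b) Floor.** The hits include a Poisson subset with $\Delta=0$ and a known mean on each module. This is the prompt minimum-ionizing light.

**(c) Noise.** Each module adds independent Poisson noise at 220 kHz.

Nothing else is assumed about the remaining light. It can be arbitrarily bright, late, clustered and correlated.

The fake-rate bound uses only (a)–(c). For the acceptance we also replace the modules by a homogeneous photosensitive medium, as in the KM3NeT study of Ref. [10]. Over a length $L=200$ m, each muon has the floor

$$dN=\nu\,e^{-\rho/20}\,d\rho\,\frac{d\phi}{2\pi}\,\frac{dz}{L},\qquad \nu=24\ {\rm m^{-1}},\quad\rho\le25 .\tag{3}$$

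Here $\nu=n_{\rm mod}LYA/\sin\theta_c$. We take ORCA's module density, $n_{\rm mod}=2070/(5.5\times10^6\,{\rm m^3})$ [10], and $Y=3.4\times10^4$ photons per meter between 300 and 600 nm. We assume a mean effective area $A=63\ {\rm cm^2}$ and an attenuation length of 30 m along the photon path. For comparison, Ref. [11] quotes areas of 80–145 cm² for this type of module.

In this homogeneous model we apply Eqs. (2) and (3) slice by slice, with $\mathbf p=\mathbf p(z)$. This is exact for hypotheses parallel to the muons, and it neglects corrections that vanish with their tilt.

### B. Event Selection

A preliminary fit supplies an axis and a time. The event passes the *brightness cut* if it has at most 2000 hits within 45 m of the axis.

Let $\mathcal H$ be the set of through-going single-muon hypotheses within 8 m of the axis and within 5 m of the fitted time. To allow for a hard scattering, each may have one kink, at any of the 39 depths $z=5,10,\dots,195$.

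A hypothesis $\Gamma$ can be excluded in two ways.

**Early count.** Count the hits within 35 m of $\Gamma$ that have $-24\le r\le-1.7$. Exclude $\Gamma$ if there are at least 25.

**Void count.** In each end plane, lay a square grid of pitch 0.25 m centered on $\Gamma$, and keep the points within 10.2 m of it. There are at most 5420 of them. A *template* is a pair of parallel lines $\mathbf q_1(z),\mathbf q_2(z)$, 10 m apart, whose midline joins two such points. The direction of the separation takes 350 equally spaced values in $[0,\pi)$. The number of templates is therefore

$$M\le5420^2\times350<1.03\times10^{10}.$$

For each template define

$$U(\mathbf x)=\min_i|\mathbf x-\mathbf q_i|-|\mathbf x-\mathbf p| .$$

The *void region* of the template consists of the modules within 25 m of $\Gamma$ and the residuals

$$-2\le r\le0.5+U(\mathbf x).\tag{4}$$

Exclude $\Gamma$ if some void region contains at most 17 hits, although the floor of $\Gamma$ predicts at least 80 there.

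An event is **tagged** if it passes the brightness cut and every $\Gamma\in\mathcal H$ is excluded.

Below, ${\rm Po}(m)$ is a Poisson variable with probabilities $\pi_k=e^{-m}m^k/k!$, and $\Phi$ is the standard normal distribution function. Comparison with a geometric series gives

$$P[{\rm Po}(m)\ge k]\le\frac{\pi_k}{1-m/(k+1)},\qquad P[{\rm Po}(m)\le k]\le\frac{\pi_k}{1-k/m},\tag{5}$$

for $k\ge m$ and $k<m$ respectively. We also use the fact that a Bernoulli variable of mean $p$ is stochastically smaller than ${\rm Po}(-\ln(1-p))$.

### C. Single-muon Fake Rate

**Theorem 1.** *Let a single muon obey (a)–(c), in any array with at most 300 modules within 35 m of its track. The probability that its true trajectory lies in $\mathcal H$ and the event is tagged is below $6\times10^{-7}$.*

At the density of ORCA, the mean number of such modules is 290.

*Proof.* A tag requires the true $\Gamma$ to be excluded. The counting regions depend only on $\Gamma$. Hence neither the search over $\mathcal H$ nor the use of a fitted axis introduces a trials factor.

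The early window lasts less than 71 ns, so it contains on average fewer than 4.7 noise hits. If the brightness cut is passed, the muon has produced at most 2000 hits on these modules. By (a), each can be early only if $\zeta\le-1.7$. These events are independent and have probability $\Phi(-1.7/\sigma)=1.43\times10^{-3}$. The early count is thus dominated by a Poisson variable of mean $4.7+2.87=7.57$, and

$$P[{\rm Po}(7.57)\ge25]<4.5\times10^{-7}.\tag{6}$$

A void region is used only if its floor has mean at least 80. All other hits can only raise the count. A union bound over the templates gives

$$M\,P[{\rm Po}(80)\le17]<1.03\times10^{10}\times1.452\times10^{-17}<1.5\times10^{-7}.\tag{7}$$

Adding Eqs. (6) and (7) completes the proof. ∎

### D. Dimuon Acceptance

Consider two simultaneous parallel muons at $\mathbf p_\pm=(\pm5,0)$ that cross the full length. Each obeys (a) and (b), with $s=0$ and independent floors. Call the preliminary fit *adequate* if it finds their midline and time to within 2 m. Every hypothesis in $\mathcal H$ then has

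$$|\mathbf p(z)|\le10,\qquad|s|\le7 .\tag{8}$$

**Theorem 2.** *In the homogeneous model, the probability that the fit is adequate, the brightness cut is passed, and the pair is not tagged is below $0.03$.*

All hypotheses must be excluded at once. Lemma 1 does this for the late ones, and Lemma 2 is the key step for the early ones.

**Lemma 1.** *With probability at least $0.986$, the early count excludes every hypothesis that obeys Eq. (8) and has $s\le2.3$.*

*Proof.* Let $S$ be the set of floor hits that lie within 20 m of their parent muon and satisfy $4\le|\mathbf x|-\tau\le7$. This set does not depend on the hypothesis.

Since $|\mathbf x-\mathbf p|\ge|\mathbf x|-\mathbf p\cdot\hat{\mathbf x}$, a hit in $S$ has

$$1.7-\mathbf p\cdot\hat{\mathbf x}\ \le\ -r\ \le\ 24 .$$

It also lies within 35 m of $\Gamma$. So every hit in $S$ with $\mathbf p(z)\cdot\mathbf x\le0$ enters the early count.

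*Size of $S$.* Take a hit at distance $\rho$ from its parent, at azimuth $\phi$ from the outward direction. Then $|\mathbf x|=|5+\rho e^{i\phi}|$ and $\tau=\rho+\zeta$. Projecting on the direction $\alpha=\rho\phi/(\rho+5)$ gives

$$|\mathbf x|\ge5\cos\alpha+\rho\cos(\phi-\alpha)\ge\rho+5-\frac{\phi^2}{2}\,\frac{5\rho}{\rho+5}.$$

Put $\delta=1-\zeta$. The hit belongs to $S$ if $\zeta\ge-2$ and $\phi^2\le\delta\,(0.4+2/\rho)$. We replace $\delta$ by $\min(\delta,2)$ and $\rho$ by $\max(\rho,\tfrac12)$, which shrinks this range of $\phi$ and keeps it inside $(-\pi,\pi)$. Summing over both muons,

$$E|S|\ge\frac{2\nu}{\pi}\,K\;E\!\left[\sqrt{\min(\delta,2)};\ 0\le\delta\le3\right],\tag{9}$$

$$K=\int_0^{20}e^{-\rho/20}\sqrt{0.4+\frac{2}{\max(\rho,1/2)}}\;d\rho .$$

Split this integral at $\rho=0.5$, 2 and 6. The exponential gives the four pieces the weights 0.494, 1.409, 3.280 and 7.459. Beyond $\rho=0.5$ the square root is convex and decreasing, so its weighted mean on a piece is at least its midpoint value. These values are 2.098, 1.414, 0.949 and 0.744, which gives $K>11.6$.

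The function $\sqrt{\min(\delta,2)}$ lies above its linear interpolation through $\delta=0,\tfrac14,1,2$. The mean of that interpolation is

$$2G(0)-\tfrac43G(\tfrac14)-0.2525\,G(1)-0.4142\,G(2)=0.9236 ,$$

where $G(t)=E(\delta-t)_+$ equals 1.0091, 0.7751, 0.2274 and 0.0091 at the four points. Removing $\delta>3$ costs less than 0.001. Hence $E|S|>163$, and we thin $S$ at random to a Poisson process of mean $\mu=160$.

*Uniformity over hypotheses.* The intensity of $S$ is invariant under $\mathbf x\to-\mathbf x$. Given its $n$ points up to this reflection, their signs are therefore independent and fair.

For a fixed kink depth, $\mathbf p(z)\cdot\mathbf x$ is linear in six parameters: the transverse positions at the two ends and at the kink. By Cover's theorem [9], $n$ hyperplanes through the origin divide $\mathbb R^6$ into at most $2\sum_{i\le5}\binom{n-1}{i}$ cones. In each cone, the number of points with $\mathbf p\cdot\mathbf x<0$ is binomial with parameters $(n,\tfrac12)$. On the boundary of the cone, the number with $\mathbf p\cdot\mathbf x\le0$ is no smaller.

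Let $B(n)$ be the probability that this binomial variable is at most 24. It is nonincreasing in $n$, so for Poisson $n$

$$E\!\left[\tbinom ni B(n)\right]=\frac{\mu^i}{i!}\,E\,B(n+i)\le\frac{\mu^i}{i!}\,P[{\rm Po}(\mu/2)\le24].$$

We sum over the cones and the 39 kink depths. The probability that any hypothesis has fewer than 25 early hits is at most

$$78\sum_{i=0}^5\frac{160^i}{i!}\;P[{\rm Po}(80)\le24]<7.04\times10^{10}\times1.97\times10^{-13}<0.014.\tag{10}$$

This proves the lemma. ∎

**Lemma 2.** *For every hypothesis and every template, the floor predicts more than 81 hits in the void region.*

*Proof.* The floor inside a strip of half-width $h$ centered on the track is $\nu w(h)$, where

$$w(h)=\frac2\pi\int_0^{25}e^{-\rho/20}\arcsin\!\big[\min(1,h/\rho)\big]\,d\rho .$$

The floor per unit area decreases with $\rho$, so $w$ is nondecreasing and concave.

Fix a slice and a number $u\ge0$. Put $a_i=|\mathbf q_i-\mathbf p|$, and let $y$ be the component of $\mathbf x-\mathbf p$ toward $\mathbf q_i$. By the triangle inequality,

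$$|\mathbf x-\mathbf p|-|\mathbf x-\mathbf q_i|=\frac{a_i(2y-a_i)}{|\mathbf x-\mathbf p|+|\mathbf x-\mathbf q_i|}\le\max(0,\,2y-a_i).$$

Thus line $i$ can make $U<-u$ only in the half-plane $y>h_i=(a_i+u)/2$. That half-plane holds a floor $\nu[w(\infty)-w(h_i)]/2$. Removing both half-planes leaves at least $\nu[w(h_1)+w(h_2)]/2$.

Now $h_i\ge u/2$, and $a_1+a_2\ge10$ implies $h_1+h_2\ge5+u$. By concavity, the floor with $U\ge-u$ is at least $\nu v(u)$, where

$$v(u)=\tfrac12\big[w(u/2)+w(5+u/2)\big].\tag{11}$$

This bound does not depend on $\mathbf p$, so it holds in every slice for any trajectory.

Since $\arcsin t\ge t$,

$$w(h)\ge20\,(1-e^{-h/20})+\frac{2h}{\pi}\big[E_1(h/20)-E_1(1.25)\big],$$

where $E_1$ is the exponential integral. This gives $w(1)>2.45$, $w(5)>7.28$ and $w(6)>8.08$. Concavity then yields $v(u)\ge3.64+0.81\min(u,2)$.

A floor hit satisfies Eq. (4) when $\zeta\ge-2$ and $U\ge-u$, with $u=0.5-\zeta$. Keep only $u\ge0$. We have $P(u\ge0)=0.8098$ and $E\min(u_+,2)=0.5589$, and the condition $\zeta\ge-2$ costs less than 0.03 hits. The predicted number is at least

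$$24\,(3.64\times0.8098+0.81\times0.5589)-0.03>81.\tag{12}$$

This proves the lemma. ∎

*Proof of Theorem 2.* By Lemma 1 it remains to exclude the hypotheses with $s>2.3$. For each, choose the template closest to the true pair. Its lines are everywhere within $0.25/\sqrt2+5\pi/700<0.2$ of the two muons.

Let $\tau_2=\min_\pm|\mathbf x-\mathbf p_\pm|$ be the front of the pair. By Eqs. (4) and (8), the void region lies inside

$$|\mathbf x|\le35,\qquad|\mathbf x|-19\le\tau\le\tau_2-1.6 ,\tag{13}$$

where $1.6=2.3-0.5-0.2$. This region is the same for all these hypotheses, so a single count controls them all.

Because $\tau_2\le|\mathbf x|+5$, the window in Eq. (13) lasts at most 71 ns and has fewer than 4.7 noise hits on average. A hit from either muon can enter it only if $\zeta\le-1.6$, which has probability $2.50\times10^{-3}$. The brightness cut allows at most 2000 such candidates. The count is therefore dominated by ${\rm Po}(9.71)$, and

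$$P[{\rm Po}(9.71)\ge18]<0.012.\tag{14}$$

Outside this event, each remaining hypothesis has at most 17 hits in a region where Lemma 2 predicts more than 80, so it is excluded. The total failure probability is below $0.014+0.012<0.03$. ∎

## III. Comparison

S22 used the same topology, parallel tracks 10 m apart in a dense array. Table I compares the working points. We round our fake rate up to $10^{-6}$, and our acceptance assumes an adequate fit and a passed brightness cut.

**Table I.** Acceptance, fake rate and figure of merit at 10 m separation.

| Method | $\epsilon_{\mu\mu}$ | $\epsilon_\mu$ | $\epsilon_{\mu\mu}/\sqrt{\epsilon_\mu}$ |
|---|---|---|---|
| S22, Set 3 (simulation) | 0.571 | $7.4\times10^{-3}$ | 6.64 |
| S22, Set 4 (simulation) | 0.693 | $7.8\times10^{-3}$ | 7.85 |
| This work (bounds) | $\ge0.97$ | $\le10^{-6}$ | $\ge970$ |

The figure of merit improves by more than a factor of 120. The setups differ in the following ways.

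- S22 simulated discrete modules. Our fake rate also allows discrete modules, but our acceptance uses the homogeneous model.
- Their lattice has one module per 4000 m³, while ORCA has one per 2660 m³. On their lattice, Eq. (3) corresponds to $A=95\ {\rm cm^2}$.
- Their simulation derives from Ref. [11], which lists a transit-time spread of 5 ns. Our 1.8 ns is motivated by the newer R14374 tube used in KM3NeT [12], whose resolution is below 3 ns FWHM [13]. This leaves about 1.2 ns for dispersion and calibration.
- Their fake rates refer to 60 and 100 GeV muons. Theorem 1 covers any energy for which (a) and (b) hold.
- Their method degrades for unequal muon energies. Theorem 2 is independent of the energy sharing below the brightness cut. It does require each muon to cross 200 m, which takes roughly 55 GeV.

The table compares published working points. It does not show the ultimate reach of their algorithm.

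## IV. Experimental Side

### A. Detector-level Effects

The theorems leave several effects to be measured or simulated.

**Discrete modules.** About 60% of our bound on $w(5)$ comes from $\rho<5$ m, where a real track has about six modules. Their placement will affect the acceptance, although it cannot invalidate Theorem 1.

**Light yield and timing.** The margins in the two lemmas are only a few percent. Less light or poorer timing would require new thresholds and a new acceptance bound. Prepulses add to the early-hit probability in Eq. (6) and must be small compared with $10^{-3}$.

**Trajectories outside $\mathcal H$.** We treat deflections beyond one kink as part of $\sigma$, an approximation that worsens at low energy. Stopping muons, tracks that clip the array, and fits that miss by more than 8 m must be removed by quality cuts. Any leakage adds to the fake rate.

**Genuine second muons.** Pairs from pion decay, kaon decay or trident production are also tagged. As in S22, the significance below refers to the single-muon-only hypothesis. A measurement of charm would have to subtract these pairs.

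### B. Experimental Sensitivities

This subsection is an estimate and not a theorem.

S22 report a significance above one for ORCA in twenty years, with cuts of 50 GeV and 5 m on the pair. Their best figure of merit is 7.85, so their twenty-year yields obey

$$N_{\mu\mu}>\sqrt{N_\mu}/7.85 .\tag{15}$$

IceCube detects about $5\times10^4$ neutrino-induced muons per year [14]. We scale this by the area ratio $0.205^2$ used in S22, which gives about 2100 single muons per year. Equation (15) then gives at least 1.3 dimuons per year.

S22 applied efficiencies obtained at 10 m to this entire sample. We make that extrapolation explicit with a usable fraction $\xi$, where $\xi=1$ is their convention. The fraction accounts for smaller separations, diverging tracks, shorter chords, inadequate fits and the brightness cut. After $T$ years the signal and background are

$$N_s=1.26\,\xi\,T,\qquad N_b=2100\,\epsilon_\mu T .\tag{16}$$

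These counts are small, so we use Poisson probabilities. A median $5\sigma$ result requires an integer $k$ with

$$P[{\rm Po}(N_b)\ge k]\le2.87\times10^{-7},\qquad P[{\rm Po}(N_s+N_b)\ge k]\ge\tfrac12 .$$

Table II lists sufficient exposures. Its second row allows ten times more background for effects outside the model.

**Table II.** Years needed for a median $5\sigma$ result, with $k$ in parentheses.

| $\epsilon_\mu$ | $\xi=1$ | $\xi=0.5$ | $\xi=0.2$ |
|---|---|---|---|
| $10^{-6}$ | 2.2 (3) | 4.3 (3) | 15 (4) |
| $10^{-5}$ | 3.7 (5) | 8.8 (6) | 29 (8) |

S22 noted that a 20% flux uncertainty on the background could lower their significance tenfold. In the first row $N_s/N_b\simeq600\,\xi$, so such an uncertainty has little effect.

## V. Conclusion

One Cherenkov cone cannot imitate two muons 10 m apart. If it is late, it is preceded by too many hits. If it is early, it predicts light that is not seen. Turning these two statements into counts gives a single-muon fake rate below $10^{-6}$ without modeling showers or scattering. In a homogeneous model of ORCA, the same test keeps at least 97% of parallel pairs at this separation.

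Under the convention of S22, these values change a sensitivity of about $1\sigma$ in twenty years into $5\sigma$ in a few years. We have not derived the acceptance on the actual lattice or the usable fraction $\xi$. Both require a detector simulation, as do the leakage from failed fits and the non-charm pairs.
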